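\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}

\title{\bf The Spatial Quantum Zeno Effect for Arbitrary Tests:\\
An Exact Criterion and the State after a Perfect Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measure the position of a particle with bins of width $1/n$, then perform a
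yes-no test, and let $p_n$ be the probability of ``yes''. Oianguren-Asua and
Tumulka proved that $p_n\to0$ for tests of rank one. We treat all tests. Let
$b(k)$ be the probability that the unmeasured particle passes the test after
a momentum kick $k$. We prove that $p_n\to0$ if and only if $b$ has mean
zero, for every state, in every dimension, and for all regularly shaped bins.
For cubic bins, $p_n$ is within $\eps$ of an explicit average of $b$ for all
but $O(\log N)$ of the resolutions $n\le N$, and the order $\log N$ is
optimal. For a single observable, which may be any self-adjoint operator,
$p_n$ converges along a set of density one exactly when $b$ has a mean, and
the two values agree. This identifies the state after a perfect measurement,
together with the exact set of tests on which it is defined.
\end{abstract}

\section{Introduction}

Oianguren-Asua and Tumulka \cite{OT} showed that after an increasingly precise
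position measurement, the probability of finding the particle in any fixed
vector $\phi$ tends to zero. They named this the \emph{spatial quantum Zeno
effect}. They suggested that the limit is a new type of state, expected it to
assign probabilities to all subsequent measurements, and left its description
open. Here we find all subsequent measurements that show the effect. We also
find those that have a limiting probability, and we compute it.

We begin with one dimension; the general results are in
Section~\ref{sec:general}. Let $\psi$ be a unit vector in $L^2(\R)$ or
$L^2([0,1))$, and let $\hat P_j^{(n)}$ be multiplication by the indicator
function of the bin $[j/n,(j+1)/n)$. First the bin is measured, with the usual
collapse. Then we perform a \emph{test}, meaning a yes-no measurement given by
an operator $0\le\hat Y\le\hat I$. The probability of ``yes'' is
\begin{equation}
 p_n:=\mathbb P^{(n)}(Y=1)
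 =\sum_j\bigl\langle \hat P_j^{(n)}\psi\big|\hat Y\hat P_j^{(n)}\psi\bigr\rangle .
\end{equation}
The result of \cite{OT} is that $p_n\to0$ when
$\hat Y=|\phi\rangle\langle\phi|$.

We compare this with an experiment in which the position measurement is
replaced by a momentum kick. In units with $2\pi\hbar=1$, a kick by $k$
multiplies $\psi$ by $e_k(x):=e^{2\pi ikx}$. The probability of ``yes'' is then
$b(k):=\langle e_k\psi|\hat Ye_k\psi\rangle$. We need two averages of $b$:
\begin{equation}\label{eq:averages}
 D(R):=\frac1{2R}\int_{-R}^{R}b(k)\,dk,\qquad
 q(t):=\int_\R\frac{\sin^2\pi\xi}{\pi^2\xi^2}\,b(t\xi)\,d\xi .
\end{equation}
A subset of $\N$ has \emph{density one} if it contains $N-o(N)$ of the first
$N$ integers.

\begin{theorem}\label{thm:simple}
Let $\psi$ be any unit vector and $\hat Y$ any test.
\begin{enumerate}[\upshape(a)]
\item $\lim_{n\to\infty}p_n=0$ if and only if $\lim_{R\to\infty}D(R)=0$.
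\item For each $\eps>0$ there is $M<\infty$, depending only on $\psi$ and
$\eps$, such that for every $N\in\N$ at most $M$ integers $n\in[N,2N)$
satisfy $|p_n-q(n)|>\eps$.
\item For any $\ell\in[0,1]$, $p_n\to\ell$ along a set of density one if and
only if $\lim_{R\to\infty}D(R)=\ell$.
\end{enumerate}
The exceptional $n$ in {\upshape(b)} and {\upshape(c)} cannot be avoided. There
is a test such that, for every $\psi$, both $D$ and $q$ tend to $\frac12$,
while $\limsup_{i\to\infty}p_{2^i}\le\frac12-\frac1{\pi^2}$.
\end{theorem}

For $\hat Y=|\phi\rangle\langle\phi|$, the Riemann--Lebesgue lemma gives
$b(k)\to0$, so (a) contains the theorem of \cite{OT}. Part (b) says that, at
all but $O(\log N)$ of the resolutions $n\le N$, a fixed test cannot tell the
measurement from a random kick with the single-slit diffraction distribution.
Which resolutions are exceptional depends on the test, but the bound on their
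number does not.

\section{Outline of the Proof}

Complete proofs are in the Appendix. Both $p_n$ and $b$ come from the positive
quadratic form $f\mapsto\langle f\psi|\hat Yf\psi\rangle$. The first evaluates
it on indicators of bins, and the second on plane waves.

For (a) we approximate each family by the other. A plane wave with $|k|\ll n$
is nearly constant on each bin. The indicator of a bin is nearly a
superposition of plane waves with $|k|\le Ln$, if $L$ is large. By
orthogonality, passing between the two families costs a factor independent of
$n$, and such a factor does not affect convergence to zero.

For (b) the constants must be exact. The measurement has the same effect on
$\psi$ as multiplication by the phase $e^{2\pi i\theta\lfloor nx\rfloor}$, with
$\theta$ uniformly random in $[0,1)$. This phase is a superposition of the kicks
$n(\theta+m)$, $m\in\Z$. The diagonal terms add up to $q(n)$. The other terms
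describe interference between $e_k\psi$ and $e_{k+nl}\psi$ with $l\ne0$, and
need not be small. However, for fixed $k$ and $l$, the vectors $e_{k+nl}\psi$
with well separated $n$ are nearly orthogonal. The single vector
$\hat Ye_k\psi$ can therefore overlap appreciably with only a few of them.

Part (c) follows from (b) and a Tauberian theorem of Wiener, by which $q$
converges exactly when $D$ does.

\section{Discussion}

\paragraph{Reach of the effect.}
The criterion holds for many non-compact tests. For a particle on the line,
ask whether the momentum lies in a set $S$, or whether the position lies in $S$
after free motion for a fixed time $t\neq0$. In both cases $p_n\to0$ exactly
when $S$ fills a vanishing fraction of $[-R,R]$ as $R\to\infty$
(Proposition~\ref{prop:examples}). Such a set can have infinite length.

\paragraph{Comparison to earlier work.}
Limits of $\sum_j\hat P_j\hat Y\hat P_j$ under refinement of the partition were
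studied by Kadison and Singer \cite{KS}, who proved that they are not unique
for continuous spectrum. Niestegge \cite{Nie} discusses them as measurements.
Ozawa \cite{Oza85} proved that a continuous observable has no repeatable
instrument in the standard formalism. Srinivas \cite{Sri} proposed a collapse
rule outside that formalism: average the kicked states with an invariant mean
on $\R$. Ozawa \cite{Oza88} constructed measuring processes for this rule. The
use of kick averages as post-measurement states is thus due to Srinivas. Our
contribution is their comparison with measurements by bins, for arbitrary
tests.

For compact tests the comparison is classical, since both sides can be
evaluated: the mean of $b$ is given by Wiener's lemma or the RAGE theorem
\cite[\S5.2]{Tes}. For scalar measures, finer relations between small-scale
masses and Fourier averages are also known \cite{Str}. In a model of strong
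decoherence, Marcantoni and Merkli \cite{MM} recently computed the limit on an
algebra of multiplication operators and integral operators. For a general test
there need be no integrable kernel to restrict to the diagonal, and
Theorem~\ref{thm:simple} shows that bins and kicks can really disagree. We are
not aware of earlier versions of Theorems~\ref{thm:simple}--\ref{thm:formula}
for such tests.

\paragraph{The limiting state.}
Part (c) identifies the state sought in \cite{OT} as the functional
\begin{equation}\label{eq:state}
 \omega_\psi(\hat Y)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R
 \langle e_k\psi|\hat Ye_k\psi\rangle\,dk ,
\end{equation}
defined wherever this limit exists. Whenever $\lim p_n$ exists, it equals
$\omega_\psi(\hat Y)$. On the line, the domain is a norm-closed subspace
containing the compact operators, the multiplication operators and the Weyl
operators. Replacing $\psi$ by $\one_I\psi$ gives the joint probability of
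``yes'' and a position in the interval $I$, because at most two bins straddle
the ends of $I$.

The expectation in \cite{OT} that every subsequent measurement has a limiting
distribution is not met. Abstractly, this follows from their theorem and the
fact that pointwise limits of sequences of normal states are normal \cite{Ake}.
Proposition~\ref{prop:examples} gives one momentum test for which $p_n$
oscillates between $0$ and $1$, whatever the state and the grid.

One can force a value for all tests by choosing a positive linear functional
$\Lim$ on bounded sequences that extends the limit of arithmetic means.
Part (b) gives $\Lim p_n=\Lim q(n)$. As a functional of $b$, the right side is
a translation-invariant mean, because translations act continuously on $L^1$.
So every such limit of binned measurements obeys Srinivas's rule, which in this
sense follows from the ordinary collapse postulate.

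\section{More General Version}\label{sec:general}

Let $\hat X=(\hat X_1,\dots,\hat X_d)$ be self-adjoint operators with commuting
spectral projections on a separable Hilbert space $\mathcal H$. Let $\hat\rho$
be a density matrix, and let $\mu(B):=\tr(\hat\rho\,\one_B(\hat X))$ be the
distribution of $\hat X$. If $\hat X$ is the configuration of some particles,
possibly with spin or entangled with another system, then $\mu$ is absolutely
continuous.

Write $e_k(x):=e^{2\pi ik\cdot x}$, $W_R:=[-R,R)^d$, $Q:=[0,1)^d$, and $|B|$ for
volume. Given a countable Borel partition $\{B_j^{(n)}\}_j$ of $\R^d$ for each
$n$, put $\hat P_j^{(n)}:=\one_{B_j^{(n)}}(\hat X)$ and
\begin{equation}
 p_n:=\sum_j\tr\bigl(\hat Y\hat P_j^{(n)}\hat\rho\hat P_j^{(n)}\bigr),\quad
 b(k):=\tr\bigl(\hat Ye_k(\hat X)\hat\rho\,e_k(\hat X)^*\bigr),\quad
 D(R):=\frac1{|W_R|}\int_{W_R}b(k)\,dk .
\end{equation}

\begin{definition}\label{def:regular}
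The partitions form a \emph{regular scheme} if for each bounded
$\Omega\subset\R^d$ there is $C\ge1$ such that, for all $n$, every bin
$B=B_j^{(n)}$ meeting $\Omega$ satisfies
\begin{equation}\label{eq:regular}
 \operatorname{diam}B\le\frac Cn,\qquad |B|\ge\frac1{Cn^d},\qquad
 |B\,\triangle\,(B+h)|\le Cn\,|h|\,|B|\quad\text{for all }h\in\R^d .
\end{equation}
\end{definition}

For convex bins the third condition follows from the first two, with a larger
$C$. Indeed, slicing along $h$ gives
$|B\triangle(B+h)|\le2|h|(C/n)^{d-1}$. In particular, all the rectangular grid
schemes of \cite{OT} are regular, after extending a grid on $Q$ by cubes
outside $Q$.

\begin{theorem}\label{thm:criterion}
Let $\mu$ be absolutely continuous. For every regular scheme and every test,
\begin{equation}
 \lim_{n\to\infty}p_n=0\quad\Longleftrightarrow\quad\lim_{R\to\infty}D(R)=0 .
\end{equation}
In particular, if the effect occurs for one regular scheme, it occurs for all.
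\end{theorem}

For the \emph{cubic scheme}, with bins $(z+Q)/n$ for $z\in\Z^d$, we obtain the
asymptotic value of $p_n$. Let
\begin{equation}
 c(\xi):=\int_Qe^{-2\pi i\xi\cdot u}\,du,\qquad
 F(\xi):=|c(\xi)|^2=\prod_{i=1}^d\frac{\sin^2\pi\xi_i}{\pi^2\xi_i^2},\qquad
 q(t):=\int_{\R^d}F(\xi)\,b(t\xi)\,d\xi .
\end{equation}
By Plancherel's theorem, $F$ is a probability density.

\begin{theorem}\label{thm:formula}
Consider the cubic scheme.
\begin{enumerate}[\upshape(a)]
\item If $\mu$ is absolutely continuous, then for each $\eps>0$ there is
$M=M(\mu,\eps)<\infty$ such that, for all tests and all $N\in\N$,
\begin{equation}
 \#\bigl\{n\in\N:\ N\le n<2N,\ |p_n-q(n)|>\eps\bigr\}\le M .
\end{equation}
\item Suppose that $\mu$ vanishes on all affine hyperplanes, or that $d=1$ and
$\mu$ is arbitrary. Then
\begin{equation}\label{eq:cesaro}
 \lim_{N\to\infty}\ \sup_{0\le\hat Y\le\hat I}\ \frac1N\sum_{n=1}^N|p_n-q(n)|=0 .
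\end{equation}
\item Under the hypothesis of {\upshape(b)}, the following are equivalent for
each test and each $\ell\in[0,1]$:
\begin{enumerate}[\upshape(i)]
\item $p_n\to\ell$ along a set of density one;
\item $\frac1N\sum_{n=1}^Np_n\to\ell$;
\item $q(t)\to\ell$ as $t\to\infty$.
\end{enumerate}
If $d=1$, they are also equivalent to $D(R)\to\ell$.
\end{enumerate}
\end{theorem}

For $d=1$, parts (b) and (c) make no assumption on the spectrum. If $\hat X$ is
a Hamiltonian, for example, they say that a perfect energy measurement and the
infinite time average are defined on the same tests and agree on them.

The last result gives applications and shows the limits of these statements.

\begin{proposition}\label{prop:examples}
Let $\hat X$ and $\hat K$ be position and momentum on $L^2(\R^d)$. Parts
{\upshape(a)--(c)} hold for every $\hat\rho$ and every regular scheme.
\begin{enumerate}[\upshape(a)]
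\item If $\hat Y$ is compact, then $p_n\to0$.
\item Let $S$ be a Borel set, and let $\hat Y=\one_S(\hat K)$ or
$\hat Y=\one_S(\hat X+t\hat K)$ with $t\ne0$. Then $p_n\to0$ if and only if
$|S\cap W_R|/|W_R|\to0$.
\item There is a set $S$, depending only on $d$, such that
$\hat Y=\one_S(\hat K)$ gives $\liminf p_n=0$ and $\limsup p_n=1$.
\item For $d=1$ and the cubic scheme, there is a projection $\hat Y$ such that,
for every $\hat\rho$, $\lim_{|k|\to\infty}b(k)=\frac12$ and
$\limsup_{i\to\infty}p_{2^i}\le\frac12-\frac1{\pi^2}$.
\end{enumerate}
\end{proposition}

The rank-one case of (a) is the general theorem of \cite{OT}, their Theorem 2.

\section{Conclusions}

The spatial quantum Zeno effect occurs exactly for those tests whose success
probability has mean zero over momentum kicks. This class is the same for all
regular ways of binning space. In one dimension, the mean over kicks is also
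the limiting state itself: it exists exactly when the probabilities converge
along a set of resolutions of density one. Logarithmically many resolutions
can deviate by a fixed amount, and no more. The formula for non-zero limits is
proved here for cubic grids only.

\section*{Appendix: Mathematical Proofs}

Theorem~\ref{thm:simple} is a special case of Theorems~\ref{thm:criterion}
and~\ref{thm:formula} and Proposition~\ref{prop:examples}(d). For the box,
compress the projection in (d) to $L^2([0,1))$; this gives a test with the same
$p_n$ and $b$.

We use three classical facts.
\begin{enumerate}[(F1)]
\item \emph{Wiener's lemma} \cite[\S I.7]{Kat}. The Fourier coefficients $a_n$
of a finite measure on $\R/\Z$ without atoms satisfy
$\sum_{|n|\le N}|a_n|^2=o(N)$, and hence $\sum_{|n|\le N}|a_n|=o(N)$.
\item \emph{Koopman--von Neumann lemma} \cite[Thm.~1.20]{Wal}. If $(a_n)$ is
bounded and $\sum_{n\le N}|a_n|=o(N)$, then $a_n\to0$ along a set of density
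one.
\item \emph{Wiener's Tauberian formula} \cite[\S20]{Wie}. Let $\varphi\ge0$ be
bounded and measurable on $[0,\infty)$. If one of the limits
\[
 \lim_{R\to\infty}\frac1R\int_0^R\varphi(k)\,dk,\qquad
 \lim_{a\downarrow0}\frac2{\pi a}\int_0^\infty\varphi(k)\frac{\sin^2ak}{k^2}\,dk
\]
exists, then so does the other, and they are equal.
\end{enumerate}
Inner products are antilinear in the first argument. We write
$\cF f(k):=\int f\,\overline{e_k}\,dx$ and $\chi(k):=\int e_k\,d\mu$, and
$\|\cdot\|_\mu$ is the norm of $L^2(\mu)$.

\begin{definition}
Let $\mathcal K$ be the Hilbert space of Hilbert--Schmidt operators on
$\mathcal H$. For bounded Borel functions $f$, set
$Tf:=\hat Y^{1/2}f(\hat X)\hat\rho^{1/2}\in\mathcal K$.
\end{definition}

Since $\hat Y\le\hat I$, we have $\|Tf\|\le\|f\|_\mu$. Thus $T$ extends to a
linear contraction $L^2(\mu)\to\mathcal K$, and
\begin{equation}\label{eq:T}
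 p_n=\sum_j\bigl\|T\one_{B_j^{(n)}}\bigr\|^2,\qquad b(k)=\|Te_k\|^2 .
\end{equation}
Both lie in $[0,1]$, and $k\mapsto Te_k$ is continuous. The proofs of the lemmas
and theorems use only \eqref{eq:T}. They apply to any Borel measure $\mu$ of
total mass at most $1$ and any contraction $T:L^2(\mu)\to\mathcal K$.

The first lemma compares bins and kicks up to constants.

\begin{lemma}\label{lem:compare}
Let $\mu$ be absolutely continuous, fix a regular scheme, and let $\eps>0$.
There are $L\ge2$ and $A<\infty$, independent of $T$ and $n$, such that
\begin{align}
 \sqrt{D(n/L)}&\le2\eps+A\sqrt{p_n},\label{eq:lower}\\
 \sqrt{p_n}&\le2\eps+A\sqrt{D(Ln)}.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Choose a ball $\Omega$ with $\mu(\Omega^c)\le\eps^2$, and take $C$ from
Definition~\ref{def:regular}. Fix $n$, write $B_j=B_j^{(n)}$, and let $J$ index
the bins that meet $\Omega$. These lie within distance $C$ of $\Omega$, so their
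total volume is at most a number $V$ independent of $n$. In particular, $J$ is
finite. We prove each inequality for all sufficiently large $L$.

\emph{Plane waves from bins.} For $j\in J$ pick $x_j\in B_j$ and put
$z_j:=\lfloor nx_j\rfloor\in\Z^d$, componentwise. Then $|x-z_j/n|\le C_1/n$ on
$B_j$, where $C_1:=C+\sqrt d$. Bins with the same $z_j$ are disjoint subsets of
a cube of side $2C_1/n$, so there are at most $C_2:=C(2C_1)^d$ of them. Define
\[
 g_k:=\sum_{j\in J}e^{2\pi ik\cdot z_j/n}\,\one_{B_j}.
\]
For $k\in W_{n/L}$ and large $L$,
\[
 \|e_k-g_k\|_\mu\le\frac{2\pi\sqrt d\,C_1}{L}+\mu(\Omega^c)^{1/2}\le2\eps .
\]
Since $W_{n/L}\subseteq W_{n/2}$, Parseval's identity on $W_{n/2}$ and the
Cauchy--Schwarz inequality give
\[
 \int_{W_{n/L}}\|Tg_k\|^2\,dk
 \le n^d\sum_{z\in\Z^d}\Bigl\|\sum_{j\in J:\,z_j=z}T\one_{B_j}\Bigr\|^2
 \le n^dC_2\,p_n .
\]
Divide by $|W_{n/L}|=(2n/L)^d$ and apply Minkowski's inequality. This proves
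\eqref{eq:lower} whenever $A^2\ge C_2(L/2)^d$.

\emph{Bins from plane waves.} Fix a Schwartz probability density $\eta$ with
$\cF\eta=0$ outside $W_1$. For example, take $\eta=|\cF^{-1}g|^2$ with
$g\in C_c^\infty((-\frac12,\frac12)^d)$ of unit $L^2$ norm. Put $R:=Ln$,
$\eta_R(x):=R^d\eta(Rx)$ and $u_j:=\eta_R*\one_{B_j}$. By Fourier inversion, for
$v\in\mathcal K$,
\[
 \langle v|Tu_j\rangle
 =\int_{W_R}\cF\one_{B_j}(k)\;\cF\eta(k/R)\,\langle v|Te_k\rangle\,dk .
\]
The functions $\cF\one_{B_j}$, $j\in J$, are orthogonal in $L^2(dk)$ and have
squared norms $|B_j|\le(C/n)^d$. Also $|\cF\eta|\le1$. Bessel's inequality
therefore gives
\[
 \sum_{j\in J}|\langle v|Tu_j\rangle|^2
 \le(C/n)^d\int_{W_R}|\langle v|Te_k\rangle|^2\,dk .
\]
Summing over $v$ in an orthonormal basis of $\mathcal K$,
\begin{equation}\label{eq:smooth}
 \sum_{j\in J}\|Tu_j\|^2\le(2CL)^dD(Ln).
\end{equation}

It remains to bound the smoothing error $w:=\sum_{j\in J}|\one_{B_j}-u_j|^2$.
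As $u_j\ge0$ and $\sum_ju_j\le1$, we have
$w\le\sum_{j\in J}|\one_{B_j}-u_j|\le2$. By \eqref{eq:regular},
\[
 \int w\,dx\le\sum_{j\in J}\int\eta_R(h)\,|B_j\triangle(B_j+h)|\,dh
 \le\frac{C_3}L,\qquad C_3:=CV\int|h|\,\eta(h)\,dh .
\]
If $r$ is the density of $\mu$, then $\int w\,d\mu\le sC_3/L+2\mu\{r>s\}$ for
every $s>0$. Choosing first $s$ and then $L$ large makes this at most $\eps^2$,
for all $n$. The bins outside $J$ contribute at most $\mu(\Omega^c)\le\eps^2$ to
$p_n$. Minkowski's inequality and \eqref{eq:smooth} now prove \eqref{eq:upper}
whenever $A^2\ge(2CL)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $D\to0$, then \eqref{eq:upper} gives $\limsup p_n\le4\eps^2$ for every
$\eps$. Conversely, if $p_n\to0$, then \eqref{eq:lower} gives
$\limsup_nD(n/L)\le4\eps^2$. For $n=\lceil LR\rceil$, positivity of $b$ implies
$D(R)\le(n/(LR))^dD(n/L)$. Hence $\limsup_RD(R)\le4\eps^2$ for every $\eps$.
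\end{proof}

The next two lemmas concern the cubic scheme and an arbitrary $\mu$. For
$L\in\N$, put $\kappa_L:=\int_{\R^d\setminus W_L}F\,d\xi$, which is positive and
tends to $0$, and define
\begin{equation}\label{eq:pnL}
 p_{n,L}:=\sum_{l\in\Z^d}\ \int_{W_L\cap(W_L-l)}
 \overline{c(\xi)}\,c(\xi+l)\,
 \bigl\langle Te_{n\xi}\big|Te_{n(\xi+l)}\bigr\rangle\,d\xi .
\end{equation}
Only terms with $|l|_\infty<2L$ occur.

\begin{lemma}\label{lem:expand}
There are a finite set $\Lambda_L\subset\Z^d\setminus\{0\}$ and $A_L<\infty$,
depending only on $L$ and $d$, such that for all $n\in\N$ and $0<\delta\le1$,
\begin{equation}
 |p_n-p_{n,L}|\le\delta+\frac2\delta
 \Bigl(2\kappa_L+A_L\sum_{l\in\Lambda_L}|\chi(nl)|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in Q$ let
\[
 G_\theta(x):=e^{2\pi i\theta\cdot\lfloor nx\rfloor}
 =\sum_{z\in\Z^d}e^{2\pi i\theta\cdot z}\,\one_{(z+Q)/n}(x).
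\]
The series converges in $L^2(\mu)$ uniformly in $\theta$, so Parseval's identity
gives $p_n=\int_Q\|TG_\theta\|^2d\theta$.

The $\Z^d$-periodic function $u\mapsto e^{-2\pi i\theta\cdot(u-\lfloor u\rfloor)}$
has Fourier coefficients $c(\theta+m)$. Define its remainder
\[
 h_\theta(u):=e^{-2\pi i\theta\cdot(u-\lfloor u\rfloor)}
 -\sum_{m\in\Z^d\cap W_L}c(\theta+m)\,e_m(u).
\]
Then, at every point $x$,
\[
 G_\theta(x)=G_{\theta,L}(x)+e_{n\theta}(x)\,h_\theta(nx),\qquad
 G_{\theta,L}:=\sum_{m\in\Z^d\cap W_L}c(\theta+m)\,e_{n(\theta+m)} .
\]
Expanding the square and substituting $\xi=\theta+m$ shows that
$p_{n,L}=\int_Q\|TG_{\theta,L}\|^2d\theta$. By Minkowski's inequality,
\[
 \bigl|\sqrt{p_n}-\sqrt{p_{n,L}}\bigr|\le\sigma,\qquad
 \sigma^2:=\int H(nx)\,\mu(dx),\qquad H(u):=\int_Q|h_\theta(u)|^2d\theta .
\]
Since $p_n\le1$, it follows that
$|p_n-p_{n,L}|\le2\sigma+\sigma^2\le\delta+2\sigma^2/\delta$.

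The function $H$ is periodic and bounded, and it is continuous off the
hyperplanes $u_i\in\Z$. Parseval's identity gives $\int_QH\,du=\kappa_L$. Raising
$H$ in a thin neighborhood of these hyperplanes yields a continuous periodic
majorant with integral at most $\frac32\kappa_L$. By uniform approximation there
is then a trigonometric polynomial with $\sum_la_le_l\ge H$ everywhere and
$a_0\le2\kappa_L$. It depends only on $L$ and $d$. Thus
$\sigma^2\le2\kappa_L+\sum_{l\ne0}|a_l|\,|\chi(nl)|$.
\end{proof}

We now show that the interference terms $l\ne0$ cannot be large for many
resolutions at once. The step \eqref{eq:gram} is the Hal\'asz--Montgomery
duality argument from the theory of the large sieve \cite{Mon}.

\begin{lemma}\label{lem:few}
For $0<\eps<1$ there are a finite set $\Lambda\subset\Z^d\setminus\{0\}$ and
$A<\infty$, depending only on $\eps$ and $d$, with the following property. Put
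$\gamma(n):=\sum_{l\in\Lambda}|\chi(nl)|$ for $n\in\Z$. For every $N\in\N$ and
every set $\cN$ of $s\ge1$ integers in $[N,2N)$,
\begin{equation}\label{eq:few}
 \frac1s\sum_{n\in\cN}|p_n-q(n)|\le\eps+\frac As\sum_{n\in\cN}\gamma(n)
 +\frac As\Bigl(\sum_{n,n'\in\cN}\gamma(n-n')\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta=\eps/2$, and choose $L$ with $(1+4/\delta)\kappa_L\le\eps/2$. Let
$\Lambda:=\Lambda_L\cup\{l\in\Z^d:0<|l|_\infty<2L\}$, and let $I_{n,l}$ be the
$l$-th term of \eqref{eq:pnL}. Since $I_{n,0}=\int_{W_L}F(\xi)b(n\xi)\,d\xi$, we
have $|I_{n,0}-q(n)|\le\kappa_L$. Lemma~\ref{lem:expand} gives
\begin{equation}\label{eq:split}
 |p_n-q(n)|\le\eps+\frac{2A_L}\delta\gamma(n)+\sum_{l\in\Lambda}|I_{n,l}| .
\end{equation}
Use $|c|\le1$ and substitute $k=n\xi$. For $N\le n<2N$ this yields
\begin{equation}\label{eq:Inl}
 |I_{n,l}|\le N^{-d}\int_{W_{2LN}}
 \bigl|\langle Te_k|Te_{k+nl}\rangle\bigr|\,dk .
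\end{equation}
Fix $k$ and $l$. For suitable complex numbers $\alpha_n$ of modulus one,
\begin{equation}\label{eq:gram}
\begin{split}
 \sum_{n\in\cN}\bigl|\langle Te_k|Te_{k+nl}\rangle\bigr|
 &=\Bigl\langle Te_k\Big|T\sum_{n\in\cN}\alpha_ne_{k+nl}\Bigr\rangle\\
 &\le\Bigl\|\sum_{n\in\cN}\alpha_ne_{nl}\Bigr\|_\mu
 \le\Bigl(\sum_{n,n'\in\cN}\bigl|\chi((n-n')l)\bigr|\Bigr)^{1/2}.
\end{split}
\end{equation}
The last bound does not depend on $k$. Since $N^{-d}|W_{2LN}|=(4L)^d$, summing
\eqref{eq:Inl} gives
\[
 \sum_{n\in\cN}|I_{n,l}|\le(4L)^d\Bigl(\sum_{n,n'\in\cN}\gamma(n-n')\Bigr)^{1/2}
 \qquad(l\in\Lambda).
\]
Averaging \eqref{eq:split} over $\cN$ proves \eqref{eq:few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
(a) It suffices to treat the threshold $2\eps$ with $0<\eps<1$. Take $A$ and
$\gamma$ from Lemma~\ref{lem:few}, and choose $\beta>0$ with
$A(2\beta+\sqrt{2\beta})\le\eps$. By the Riemann--Lebesgue lemma, $\gamma(n)>\beta$
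for only finitely many $n\in\Z$. Let $\Gamma$ be the sum of $\gamma$ over these
$n$. The sum of $\gamma$ over any $s$ distinct integers is then at most
$\Gamma+\beta s$.

Let $\cN$ be the set of integers $n\in[N,2N)$ with $|p_n-q(n)|>2\eps$, and
suppose it has $s\ge1$ elements. By \eqref{eq:few},
\[
 2\eps<\eps+A(\Gamma/s+\beta)+A(\Gamma/s+\beta)^{1/2}.
\]
This is impossible if $\Gamma/s\le\beta$. Hence $s<\Gamma/\beta$, a bound that
depends only on $\mu$ and $\eps$.

(b) Suppose first that $\mu$ vanishes on hyperplanes. For
$l\in\Z^d\setminus\{0\}$, the image of $\mu$ under $x\mapsto l\cdot x\bmod1$ has
no atoms. So (F1) gives $\sum_{|n|\le2N}\gamma(n)=o(N)$. Apply \eqref{eq:few} to
all integers in $[N,2N)$. Its last two terms tend to $0$, and $\eps$ is
arbitrary, so
\[
 \sum_{N\le n<2N}|p_n-q(n)|=o(N)\quad\text{uniformly in }T .
\]
Summing over dyadic values of $N$ proves \eqref{eq:cesaro}.

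Now let $d=1$, and let $Z$ be the set of atoms of $\mu$. Write $\Delta_n[T]$ for
$p_n-q(n)$ computed from $T$. For a Borel set $E$, the map $T_Ef:=T(\one_Ef)$ is
a contraction on $L^2(\mu|_E)$. The case just proved applies to
$T_{\R\setminus Z}$, so it suffices to show that
\begin{equation}\label{eq:atoms}
 \Delta_n[T]-\Delta_n[T_{\R\setminus Z}]\to0\quad\text{uniformly in }T .
\end{equation}
Consider one atom $a$. With $E=\R\setminus\{a\}$ and $v=T\one_{\{a\}}$, we have
$Tf=f(a)v+T_Ef$. Let $B$ be the bin containing $a$, and let
\[
 \lambda_n(x):=\int F(\xi)\,e^{2\pi in\xi(x-a)}\,d\xi=\max\{0,\,1-n|x-a|\}.
\]
When we expand the squares in \eqref{eq:T}, the terms $\|v\|^2$ cancel, leaving
\[
 \bigl|\Delta_n[T]-\Delta_n[T_E]\bigr|
 =2\bigl|\operatorname{Re}\langle v|T_E(\one_B-\lambda_n)\rangle\bigr|
 \le2\,\mu\{x:0<|x-a|\le1/n\}^{1/2}\to0 .
\]
By iteration, deleting any finite set of atoms changes $\Delta_n$ by $o(1)$,
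uniformly in $T$. Choose this set so that the remaining atoms have total mass at
most $\eps^2$. By Minkowski's inequality, deleting those changes each of
$\sqrt{p_n}$ and $\sqrt{q(n)}$ by at most $\eps$, and so changes $\Delta_n$ by at
most $4\eps$. This proves \eqref{eq:atoms}.

(c) By \eqref{eq:cesaro} and (F2), (iii) implies (i). By boundedness, (i)
implies (ii). Assume (ii). By \eqref{eq:cesaro}, the arithmetic means of $q(n)$
tend to $\ell$. Hence, for each $\delta>0$, so does the average of $q(n)$ over
$t<n\le(1+\delta)t$, as $t\to\infty$. A change of variables gives
\[
 |q(\lambda t)-q(t)|\le\bigl\|\lambda^{-d}F(\cdot/\lambda)-F\bigr\|_{L^1},
\]
and the right side is independent of $t$ and tends to $0$ as $\lambda\to1$.
Letting $t\to\infty$ and then $\delta\to0$ proves (iii).

For $d=1$, apply (F3) with $\varphi(k)=\frac12(b(k)+b(-k))$ and $a=\pi/t$. Its
two expressions are then $D(R)$ and $q(t)$.
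\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) For each $\psi$, the Riemann--Lebesgue lemma shows that $e_k\psi\to0$ weakly
as $|k|\to\infty$. So $\|\hat Ye_k\psi\|\to0$. Dominated convergence in the
eigenvector expansion of $\hat\rho$ gives $b(k)\to0$, and
Theorem~\ref{thm:criterion} applies.

(b) Let $\nu$ be the distribution of $\hat K$, respectively $\hat X+t\hat K$, in
the state $\hat\rho$. A kick by $k$ translates it by $ak$, where $a=1$,
respectively $a=t$. Thus $b(k)=\int\one_S(y+ak)\,\nu(dy)$. By Fubini's theorem
and dominated convergence,
\begin{equation}\label{eq:density}
 D(R)=\int\frac{|S\cap(y+W_{|a|R})|}{|W_{|a|R}|}\,\nu(dy)
 =\frac{|S\cap W_{|a|R}|}{|W_{|a|R}|}+o(1).
\end{equation}
Now apply Theorem~\ref{thm:criterion}.

(c) Put $R_i:=4^{i^2}$, $n_i:=\sqrt{R_iR_{i+1}}\in\N$ and
$S:=\bigcup_{i\text{ even}}(W_{R_{i+1}}\setminus W_{R_i})$, for $i\in\N$. Both
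$n_i/R_i$ and $R_{i+1}/n_i$ tend to infinity. By \eqref{eq:density},
$D(Ln_i)\to0$ along odd $i$ for every fixed $L$. So \eqref{eq:upper} gives
$p_{n_i}\to0$ along odd $i$. The same argument for $\hat I-\hat Y$ gives
$p_{n_i}\to1$ along even $i$.

(d) The intervals $I_s:=(2^s/3,\,2^{s+1}/3)$, $s\in\Z$, partition $(0,\infty)$ up
to a countable set, and $I_s-2^s=-I_s$. Define
\[
 \tau(k):=k-2^s\ \text{ on }I_s,\qquad \tau(k):=k+2^s\ \text{ on }-I_s .
\]
This is a measure-preserving involution, defined almost everywhere. It reverses
signs and satisfies $\tau(2k)=2\tau(k)$. Therefore
$\cF(\hat U\psi):=(\cF\psi)\circ\tau$ defines a self-adjoint unitary, and
$\hat Y:=\frac12(\hat I+\hat U)$ is a projection.

Suppose $\cF\psi$ has compact support. For large $|k|$, the vectors $e_k\psi$ and
$\hat Ue_k\psi$ have momenta of opposite signs, so they are orthogonal. Next, fix
$\xi\in\pm I_s$ and let $n=2^i$. For large $i$, the momentum support of
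$e_{n\xi}\psi$ lies in $\pm I_{s+i}$, where $\tau$ is a translation. Then
$\hat Ue_{n\xi}\psi=e_{n\tau(\xi)}\psi$. Since such $\psi$ are dense, for every
$\psi$ we have
\[
 \langle e_k\psi|\hat Ue_k\psi\rangle\to0\quad(|k|\to\infty),\qquad
 \|\hat Ue_{n\xi}\psi-e_{n\tau(\xi)}\psi\|\to0\quad(n=2^i\to\infty).
\]
Expand $\hat\rho$ in eigenvectors. The first limit gives $b(k)\to\frac12$. The
second, with the Riemann--Lebesgue lemma, gives for almost every $\xi$ and every
$\xi'$
\[
 \langle Te_{n\xi}|Te_{n\xi'}\rangle\to
 \tfrac12\one_{\{\xi'=\xi\}}+\tfrac12\one_{\{\xi'=\tau(\xi)\}}
 \qquad(n=2^i\to\infty).
\]
If $\xi'-\xi\in\Z$ and $\xi\xi'\neq0$, then
$\overline{c(\xi)}c(\xi')=\sin^2(\pi\xi)/(\pi^2\xi\xi')$. Dominated convergence
in \eqref{eq:pnL} now yields
\[
 \lim_{i\to\infty}p_{2^i,L}=\frac{1-\kappa_L}2
 +\frac12\int_{E_L}\frac{\sin^2\pi\xi}{\pi^2\,\xi\,\tau(\xi)}\,d\xi ,
\]
where $E_L:=\{\xi\in W_L:\tau(\xi)\in W_L,\ \tau(\xi)-\xi\in\Z\}$.

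The integrand is non-positive. The set $E_L$ contains $I_0\cup(-I_0)$, which has
length $\frac23$, and on which $\sin^2\pi\xi\ge\frac34$ and
$|\xi\tau(\xi)|\le\frac14$. Hence, for every $L$,
\[
 \lim_{i\to\infty}p_{2^i,L}\le\frac12-\frac12\cdot\frac23\cdot\frac3{\pi^2}
 =\frac12-\frac1{\pi^2}.
\]
Finally, Lemma~\ref{lem:expand} and the Riemann--Lebesgue lemma give
$\limsup_n|p_n-p_{n,L}|\le\delta+4\kappa_L/\delta$. Letting $L\to\infty$ and then
$\delta\to0$ completes the proof.
\end{proof}

\end{document}
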